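# Exact Bounds on the Free Energy and Phase Diagram of Salt-Free Polyelectrolyte Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the free energy of salt-free polyelectrolyte solutions from above and below, without a closure approximation or a cut-off. For Gaussian chains with explicit counterions, the bounds fix the electrostatic free energy per monomer up to an error that is uniform in the chain length $N$ and in the concentration. The error vanishes at high temperature, and at any temperature when the chains are long and dilute. The ratio of two coexisting concentrations therefore has an $N$-independent bound and tends to one in both limits. For flexible hard-sphere chains with bounded bonds we prove the Manning–Oosawa limiting law for the free energy at every coupling, without assuming a rodlike conformation.

## I. Introduction

The thermodynamics of simple electrolytes is anchored by the Debye–Hückel limiting law [1] and by exact inequalities such as Onsager's bound on the energy [2]. Extensions of the former account reasonably well for phase separation in ionic fluids [3].

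Flexible charged chains have lacked such anchors. The Random Phase Approximation (RPA) gives long Gaussian chains an electrostatic free energy density proportional to $\rho^{3/4}$, where $\rho$ is the monomer concentration [4]. This term makes dilute solutions unstable at every temperature as $N\to\infty$ [5], whereas simulations find a critical density insensitive to $N$ [6]. Ermoshkin and Olvera de la Cruz [7] removed the instability by discarding the modes on which the chains are stretched. Critical parameters that level off with $N$ also follow from liquid-state and one-component-plasma theories [8], and from the theories with self-consistent chain structure of Shen and Wang [9] and Lin *et al.* [10]. All of these rest on approximations whose error is unknown.

Exact information is more limited. The logarithmically enhanced stretching of one chain is known from scaling and variational arguments [11]. Li and Mueller [12] recently proved that one Brownian chain with Coulomb repulsion, without counterions, has linear size up to logarithmic factors. The limiting law of Manning and Oosawa [13] is derived for rigid rods, by a condensation hypothesis or from the Poisson–Boltzmann cell model [14]. Its status for chains that can bend and collapse [15] is less clear.

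Here we estimate the partition function of the whole solution. For the Hamiltonian underlying Ref. 7 we obtain the free energy with a proven error bound valid for all chain lengths, concentrations and temperatures, Eq. (10). For hard-sphere chains we obtain the Manning–Oosawa law, Eq. (19). The main tool is a trial potential that follows each chain conformation, so that no chain statistics need be assumed. To our knowledge these are the first matching bounds for a solution of flexible chains and counterions. They constrain the coexistence region, but they do not give a numerical critical point.

Section II defines the model and Section III derives the electrostatic inequalities. Section IV treats Gaussian chains and Section V hard-sphere chains. Section VI draws the consequences for the phase diagram.

## II. Model and Free Energy

We place $n$ chains of $N$ charged monomers and $M=nN$ counterions in a periodic cube of side $R$ and volume $V$, so that $\rho=M/V$. Energies are in units of $k_BT$. Following Ref. 7, we set the root-mean-square length of the Gaussian bonds equal to the ion size $a$, which is the unit of length. The only coupling is then $u=l_B/a=1/T^*$, where $l_B$ is the Bjerrum length. Like charges interact through

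$$U(r)=u\,\frac{1-e^{-r}}{r},\qquad \hat U(k)=\frac{4\pi u}{k^2(1+k^2)} .$$

With monomers at $\mathbf r_j$ and counterions at $\mathbf x_i$, let $\nu=\sum_j\delta_{\mathbf r_j}-\sum_i\delta_{\mathbf x_i}$. The energy is

$$H=\mathcal E_U(\nu)-Mu,\qquad \mathcal E_U(\nu)=\frac1{2V}\sum_{\mathbf k\ne0}\hat U(k)|\nu_{\mathbf k}|^2 .\tag{1}$$

Up to $o(M)$, this is the sum of pair energies for the periodic potential $U_V(\mathbf r)=V^{-1}\sum_{\mathbf k\neq0}\hat U(k)e^{i\mathbf k\cdot\mathbf r}$. That potential is bounded by $U_V(0)$ and converges to $U$ as $V\to\infty$.

Let $\langle\cdot\rangle_0$ denote the average over independent ideal chains and uniformly distributed counterions. The partition function is $Z=V^{n+M}\langle e^{-H}\rangle_0/(n!\,M!)$. Up to terms linear in $\rho$, the free energy density is

$$f=\rho\left[\left(1+\frac1N\right)\ln\rho+g_{\rm el}\right]+\Phi(\rho),\qquad g_{\rm el}=-\lim_{V\to\infty}\frac1M\ln\langle e^{-H}\rangle_0 .\tag{2}$$

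Here $\Phi$ is any convex function, for instance zero or the lattice excluded-volume term of Ref. 7. The RPA is an approximation to $g_{\rm el}$. All our bounds hold for both the lower and the upper limit, so we need not assume that the limit exists.

A state has pressure $P$ if a line $\mu\rho-P$ lies below $f$ and touches it there. Two states coexist if they share such a line.

Two simple facts will be needed. First, $\mathcal E_U\ge0$ gives Onsager's bound

$$g_{\rm el}\ge-u .\tag{3}$$

Second, $-\ln\langle e^{-H}\rangle_0$ is subadditive in $n$ at fixed $V$. To see this, split the system into two neutral subsystems and apply Jensen's inequality in the product of their Gibbs states. The mutual energy has mean zero by translation invariance. One chain with its counterions costs an amount bounded in $V$, so $o(V)$ chains may be added at no cost to an upper bound. In particular,

$$g_{\rm el}(p\rho)\le g_{\rm el}(\rho),\qquad p=1,2,\dots\tag{4}$$

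## III. Interactions between Charges

Let $\mathcal E_0$ denote the energy $\mathcal E_U$ with $\hat U$ replaced by the Coulomb kernel $4\pi u/k^2$. For a neutral density $\sigma$, completing the square gives

$$\mathcal E_0(\sigma)=\sup_\psi\left[\int\psi\,\sigma-\frac1{8\pi u}\int|\nabla\psi|^2\right].\tag{5}$$

We may choose a different $\psi$ for each conformation of the chains.

Take $n$ polygonal lines of total length $\Lambda$, and let $d(\mathbf x)$ be the distance to their union. The region $d\le r$ has volume

$$\Omega(r)\le\pi r^2\Lambda+\tfrac43\pi r^3n .$$

This is a polygonal form of Hotelling's tube inequality [16]. Each line starts with one ball. Appending an edge adds at most $\pi r^2$ times its length, because the ball around its initial point has already been counted.

For $0<w<\ell$ put $\lambda=\ln(\ell/w)$ and define

$$\psi(\mathbf x)=A\ln\frac{\ell}{\max\{d(\mathbf x),w\}}\quad\text{for }d(\mathbf x)<\ell,$$

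with $\psi=0$ elsewhere. Since $|\nabla d|\le1$,

$$\int|\nabla\psi|^2\le A^2\left[\frac{\Omega(\ell)}{\ell^2}+2\int_w^\ell\frac{\Omega(r)}{r^3}\,dr\right]\le2\pi A^2\left[(\lambda+\tfrac12)\Lambda+2n\ell\right].\tag{6}$$

Similarly,

$$\int(e^{\psi}-1)=A\int_w^\ell\Omega(r)\Big(\frac{\ell}{r}\Big)^{A}\frac{dr}{r}\le\pi A\ell^2(\Lambda+2n\ell)\times\begin{cases}1,&A\le1,\\ \lambda,&A\le2 .\end{cases}\tag{7}$$

Both bounds hold however the lines fold or bundle.

The short-range part of the interaction needs a separate estimate. For $w>1$ write $U=U_w+S$, where

$$U_w(r)=u\,\frac{1-e^{-r/w}}{r},\qquad S(r)=u\int_{1/w}^1e^{-\mu r}d\mu .$$

Then $S\ge 0$, $S(0)\le u$ and $\int S\le4\pi uw^2$. We decompose $S$ into overlaps of balls, as in Ref. 17. Two balls of diameter $t$ at distance $r<t$ overlap in a volume $O_t(r)=\pi(2t^3-3t^2r+r^3)/12$. Differentiating twice in $r$ shows that

$$S(r)=\int_0^\infty\gamma(t)\,O_t(r)\,dt,\qquad \gamma(t)=-\frac2\pi\frac{d}{dt}\frac{S''(t)}{t}\ge0 .$$

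Let $m$ and $c$ count the monomers and counterions, periodic images included, in the ball of diameter $t$ centered at $\mathbf y$. Then

$$\mathcal E_S(\nu)-MS(0)=\int_0^\infty\gamma(t)\,dt\int d\mathbf y\;\tfrac12\left[(m-c)^2-m-c\right].$$

Every integer $q$ satisfies $q^2\ge q$. Hence $\frac12[(m-c)^2-m-c]$ is at least $-c$, and it is nonnegative if $m=0$. It is therefore at least $-c\min(1,m)$, which gives

$$\mathcal E_S(\nu)-MS(0)\ge-\sum_i\chi(\mathbf x_i),\qquad \chi(\mathbf x)=\min\Big\{u,\sum_jS(\mathbf x-\mathbf r_j)\Big\},\tag{8}$$

where the sum over $j$ includes images. For a lower bound, all short-range attractions can thus be replaced by a bounded one-body potential acting on the counterions.

## IV. Polyelectrolyte Solutions

Define

$$L=\max\left\{0,\ \min\left(\ln N,\ \tfrac12\ln\rho^{-1}\right)\right\},\qquad s=\left(\frac{uL}{3}\right)^{1/3},\qquad e(L)=\frac92s^2 .\tag{9}$$

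Here $e(L)$ is the minimum over $\sigma$ of $\frac32\sigma^2+uL/\sigma$, attained at $\sigma=s$. This is the familiar balance of elasticity and repulsion [11], with the logarithm cut off by the chain length or by the mesh size.

We prove that there is an absolute constant $C$ such that, for all $N\ge1$, $\rho>0$ and $u>0$,

$$\boxed{\ \left|g_{\rm el}-\frac92\left(\frac{uL}{3}\right)^{2/3}\right|\le C\varepsilon,\qquad \varepsilon=u^{2/3}\,\frac{B+\ln(B+L)}{(B+L)^{1/3}}\ }\tag{10}$$

where $B=2+e^{2u}+|\ln u|$. Because $B\ge3$, the error $\varepsilon$ decreases with $L$, and $\varepsilon\le2(uB)^{2/3}$. In this section $C$ denotes absolute constants that may change from line to line.

We first assume $L\ge L_0=100B$. It follows from Eq. (9) that

$$s\ge4u,\qquad|\ln s|+\ln(s/u)\le B+\ln L\le L/10 .\tag{11}$$

In this range it suffices to obtain an error $C(u/s)(B+\ln L)$.

*Lower bound.* Choose

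$$A=\frac{2u}{s},\qquad w=\Big\lfloor\frac su\Big\rfloor,\qquad \ell=e^{L-7}\min(s,1/s).$$

By Eqs. (9) and (11),

$$A\le\tfrac12,\quad \frac1w\le A\le\frac2w,\quad w<\ell\le N,\quad \ell\le Ns,\quad \rho\ell^2\le\frac1s,\quad 0\le L-7-\lambda\le B+\ln L .$$

Divide each chain into segments of $w$ bonds, the last one possibly shorter. There are at most $2M/w$ segments in all. Their chords form $n$ polygonal lines, from which we build $\psi$.

Let $\boldsymbol\zeta_j$ be the displacement of monomer $j$ from its linearly interpolated position on the chord. Under $\langle\cdot\rangle_0$ different segments are independent. Within a segment the $\boldsymbol\zeta_j$ are independent of the chord and Gaussian, with variance at most $w/12$ per component.

Let $G_v$ be the Gaussian density of variance $v$ per component, and put $\Psi=G_{w^2}*\psi$. Since $(1+k^2w^2)^{-1}\ge e^{-k^2w^2}$, we have $\mathcal E_{U_w}(\nu)\ge\mathcal E_0(G_{w^2}*\nu)$. Equations (5) and (8) then give, for every configuration,

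$$H\ge\sum_j\Psi(\mathbf r_j)-\sum_i\left[\Psi(\mathbf x_i)+\chi(\mathbf x_i)\right]-\frac1{8\pi u}\int|\nabla\psi|^2-\frac{Mu}{w}.\tag{12}$$

Because $\psi\ge A\lambda-Ad/w$ everywhere,

$$\Psi(\mathbf r_j)\ge A\lambda-A|\boldsymbol\zeta_j|/w-2A .$$

The counterions are decoupled in Eq. (12). We use $e^{\Psi+\chi}\le\frac12(e^{2\Psi}+e^{2\chi})$, Jensen's inequality $\int e^{2\Psi}\le\int e^{2\psi}$, Eq. (7) with $2A$ in place of $A$, and $e^{2\chi}-1\le2e^{2u}\chi$. The result is

$$\left[\frac1V\int e^{\Psi+\chi}\right]^M\le\exp\left[\pi A\rho\ell^2(\Lambda+2n\ell)+4\pi ue^{2u}\rho w^2M\right].$$

Together with Eq. (6), the total coefficient of $\Lambda$ in the exponent is at most

$$\frac u{s^2}\left(\lambda+\tfrac12+2\pi\right)\le\frac{uL}{s^2}=3s .$$

The terms containing $n\ell$, $\rho w^2$ and $u/w$ add up to at most $Ce^{2u}AM$. Hence

$$\langle e^{-H}\rangle_0\le e^{-MA\lambda+Ce^{2u}AM}\,\big\langle e^{3s\Lambda}\big\rangle_0\,\Big\langle e^{(A/w)\sum_j|\boldsymbol\zeta_j|}\Big\rangle_0 .\tag{13}$$

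A centered Gaussian vector $\mathbf X$ with variance $v$ per component obeys $\langle\sinh(t|\mathbf X|)/|\mathbf X|\rangle=te^{vt^2/2}$. Differentiating in $t$ gives

$$\langle e^{t|\mathbf X|}\rangle\le2(1+vt^2)\,e^{vt^2/2}.$$

Since $3s^2w\le L$, a chord spanning $w'\le w$ bonds contributes at most $2(1+L)e^{3s^2w'/2}$ to the first average in Eq. (13). By convexity, each segment contributes at most $\max_j\langle e^{A|\boldsymbol\zeta_j|}\rangle_0$ to the second. This is at most 3, because $A^2w\le1$. Therefore

$$g_{\rm el}\ge A\lambda-\tfrac32s^2-Ce^{2u}A-\frac2w\ln[6(1+L)] .$$

Finally $AL=6s^2$, so

$$g_{\rm el}\ge\tfrac92s^2-CA(B+\ln L).\tag{14}$$

*Upper bound.* By the Gibbs–Bogoliubov inequality, $-\ln\langle e^{-H}\rangle_0$ is at most the mean energy of any trial state plus its entropy relative to the ideal state. We leave the counterions uniform and independent. Up to $o(M)$, only monomer pairs then contribute to the mean energy.

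First take independent, uniformly placed chains whose bonds have mean $\sigma\hat{\mathbf z}$, as in Refs. 11 and 12. The relative entropy is $\frac32\sigma^2$ per bond, and different chains have zero mean interaction. By Newton's theorem, two monomers $j$ bonds apart have mean energy at most $u/(j\sigma)$. Using $\sum_{j<N}(N-j)/j\le N\ln N$ and optimizing over $\sigma$, we find

$$g_{\rm el}\le e(\ln N)\quad\text{for all }\rho,\ u .\tag{15}$$

This settles the case $N\le\rho^{-1/2}$.

For $N>\rho^{-1/2}$ the chains must be correlated. We now put $\ell=(\rho s)^{-1/2}=e^Ls^{-1/2}$, which exceeds both $1$ and $s$. Lay the chains end to end along lines parallel to $\hat{\mathbf z}$, so that the mean monomer positions form a lattice with spacings $(\ell,\ell,s)$. To fit the box, use $p^2$ lines with $p=\lfloor R/\ell\rfloor$, and put $\lfloor n/p^2\rfloor$ chains on each. The actual spacings converge to $\ell$ and $s$. The $O(R^2)$ remaining chains are covered by subadditivity.

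Different chains fluctuate independently. Along a chain, the displacements from the lattice sites form the stationary Gaussian process

$$\boldsymbol\delta_{j+1}=\alpha\boldsymbol\delta_j+\boldsymbol\eta_j,\qquad1-\alpha^2=\frac{1}{3\ell^2},\qquad\alpha>0,$$

where the $\boldsymbol\eta_j$ are independent ideal bonds. Each $\boldsymbol\delta_j$ has density $G_{\ell^2}$. The relative entropy per bond is

$$\tfrac32\left[s^2+3(1-\alpha)^2\ell^2\right]\le\tfrac32s^2+\frac1{2\ell^2}.$$

To account for translational entropy, we symmetrize over the chain labels. Let $\bar p$ be the average of the $n$ single-chain trial densities, taken relative to an ideal chain. The symmetrized density is at most $(n^n/n!)\prod\bar p\le e^n\prod\bar p$, so its relative entropy per chain is at most $1+\langle\bar p\ln\bar p\rangle_0$.

Under $\bar p$, the first monomer is distributed as a sum of Gaussians $G_{\ell^2}$ on a lattice with spacings $(\ell,\ell,Ns)$. Its density is at most $4(1+Ns/\ell)$ times the uniform one. The chain rule and the convexity of relative entropy then bound the total relative entropy per monomer by

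$$\tfrac32s^2+\frac1{2\ell^2}+\frac3N+\frac s\ell .\tag{16}$$

To estimate the energy, first pretend that all monomers are displaced independently. Their mean pair energy is then at most $\mathcal E_U$ of the mean monomer density, since the omitted diagonal terms are nonnegative. Per monomer, this is a sum over the reciprocal lattice,

$$\frac\rho2\sum_{\mathbf k\ne0}\hat U(k)\,e^{-k^2\ell^2}\le u\rho\ell^2=\frac us .$$

It remains to restore the correlations within each chain. Two monomers $j$ bonds apart have relative variance $2\ell^2(1-\alpha^j)\ge\frac13$ instead of $2\ell^2$. Their mean energy at variance $v$ is $W_j(v)=(U*G_v)(js\hat{\mathbf z})$. The identity $(1+k^2)^{-1}=\int_0^\infty e^{-t(1+k^2)}dt$ gives

$$-W_j'(v)=2\pi u\int_0^\infty e^{-t}\,G_{v+2t}(js\hat{\mathbf z})\,dt\ge0 .$$

Comparison with an integral shows that $\sum_{j\ge1}G_v(js\hat{\mathbf z})\le1/(4\pi vs)$. The correction per monomer is therefore at most

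$$\int_{1/3}^{2\ell^2}\frac{u}{2vs}\,dv=\frac u{2s}\ln(6\ell^2).\tag{17}$$

By Eq. (11), the last three terms of Eq. (16) are at most $Cu/s$. Adding all contributions,

$$g_{\rm el}\le\tfrac32s^2+\frac{uL}{s}+\frac us\left(C+|\ln s|\right).\tag{18}$$

Equations (14), (15) and (18) prove Eq. (10) for $L\ge L_0$.

*The range $L<L_0$.* Here $\varepsilon\ge(uB)^{2/3}/C$, while both $u$ and $e(L_0+1)$ are at most $C(uB)^{2/3}$. The lower bound thus follows from Eq. (3). If $\ln N\le L_0+1$, the upper bound follows from Eq. (15).

Otherwise $\rho>e^{-2L_0}$, and we set $p=\lceil\rho e^{2L_0}\rceil$. At concentration $\rho/p$ the logarithm in Eq. (9) lies between $L_0$ and $L_0+1$. Equations (4) and (18) give $g_{\rm el}(\rho)\le g_{\rm el}(\rho/p)\le C(uB)^{2/3}$. This completes the proof of Eq. (10).

## V. Hard-Sphere Chains

A Gaussian chain can stretch without limit, which is unrealistic for strongly charged polymers. We therefore also consider the primitive model. All particles are now hard spheres of diameter $a<1$, and the ideal bond vector is uniformly distributed in the unit ball. Thus $u$ is the Manning parameter of a fully extended chain.

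We spread each charge uniformly over its sphere, which does not change the interaction of non-overlapping spheres. Then $H=\mathcal E_0(\nu)-12uM/(5a)$ when no spheres overlap, and $H=\infty$ otherwise. Constants in this section may depend on $u$ and $a$.

Let $g=f/\rho=-\lim M^{-1}\ln Z$. We show that for every $u>0$, all sufficiently small $\rho$, and uniformly in $N\ge\rho^{-1/2}$,

$$\boxed{\ g=\phi\ln\rho+O\big(\sqrt{\ln\rho^{-1}}\big),\qquad\phi=\begin{cases}1-u/2,&u\le1,\\ 1/(2u),&u\ge1 .\end{cases}\ }\tag{19}$$

Here $L=\frac12\ln\rho^{-1}$, and the ideal part of $g$ is $-2L+O(1)$.

*Lower bound.* Drop the hard cores and build $\psi$ from the chains themselves, with $w=1$, $\ell=e^L$ and $A=2\min(u,1)$. Then $\Lambda\le M$ and $n\ell\le M$ for every conformation, and all monomer charge lies where $\psi=AL$.

We apply Eq. (5) and integrate out the counterions, using Jensen's inequality to remove the average of $\psi$ over a sphere. Equations (6) and (7) give

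$$g\ge-2L+AL-\frac{A^2}{4u}L-\ln(1+3\pi AL)-C=-2\phi L-O(\ln L).$$

*Upper bound.* We restrict $Z$ to configurations in which a fraction $x=\min(1,1/u)$ of the counterions is free, as in Oosawa's two-state picture [13]. Put $s=1-3/L$. Divide the box into equal square columns whose width $\ell$ tends to $(\rho s)^{-1/2}$, and share the chains among them as evenly as possible.

A column holding $M'$ monomers has $M'$ equally spaced sites on its axis, with spacing tending to $s$. Confine each monomer to within $1/L$ of its site. For large $L$, the bond and hard-core constraints are then satisfied.

Let $h=\lfloor\ell(x\rho)^{1/3}\rfloor$ and cut the column into $h\times h\times\lfloor xM'/h^2\rfloor$ equal cells, which are nearly cubic. Write their number as $x'M'$, so that $x'\to x$. Put one counterion in each cell, at least $\frac12$ from the faces and at least $4$ from the axis. For small $\rho$, more than half of the cell remains available.

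The remaining counterions of the column are bound to the sites $j$ for which

$$t_j=\lfloor j(1-x')\rfloor-\lfloor(j-1)(1-x')\rfloor$$

equals one. Each is confined to within $1/L$ of a point displaced by $2\hat{\mathbf x}$ from its site. No spheres overlap. The $n!\,M!$ labelings give disjoint sets of configurations, so

$$g\le x\ln\rho+C\ln L+\limsup_{V\to\infty}\ \max H/M ,\tag{20}$$

where the maximum is over the allowed configurations.

To bound $H$, let $P_j$ be a unit charge filling the slice of the unit-radius axial cylinder that belongs to site $j$. Let $m_j$ and $c_j$ be the unit densities of the monomer and of the bound counterion at that site. Put $T_j=\sum_{i\le j}(x'+t_i-1)$, so that $|T_j|\le1$ and $T_{M'}=0$. Summation by parts writes the charge of the column, $-\nu$, as the sum of three kinds of neutral pieces:

1. for each cell, its counterion minus a unit charge filling the cell;
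2. for each site, $P_j-m_j+t_j(c_j-P_j)+T_j(P_j-P_{j+1})$;
3. the charge $x'M'$ filling the column, minus the same charge filling the axial cylinder.

For a neutral density $\sigma$ in a nearly cubic box $Q$, the scale-invariant Sobolev–Poincaré inequality gives

$$\left|\int\psi\,\sigma\right|\le C\|\sigma\|_{L^{6/5}}\|\nabla\psi\|_{L^2(Q)} .$$

The pieces of the first two kinds have bounded $L^{6/5}$ norms and lie in boxes with bounded overlap. By the Cauchy–Schwarz inequality, they contribute at most $C\sqrt M\,\|\nabla\psi\|_2$ to $|\int\psi\,\nu|$.

For the third kind, consider one cross-section of a column. The averages of $\psi$ over the circles of radii $1$ and $\ell/2$ differ by

$$\left|\int_{1<r<\ell/2}\frac{\partial_r\psi}{2\pi r}\,d^2r\right|\le\sqrt{\frac{\ln\ell}{2\pi}}\;\|\nabla\psi\|_{L^2(\rm section)} .$$

Replacing the two circles by the unit disk and by the square costs at most $C\|\nabla\psi\|_{L^2(\rm section)}$. This follows from the two-dimensional trace and Poincaré inequalities, which are also scale invariant.

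In the limit, the axes have total length $Ms$ and carry charge $x/s$ per unit length. Since $\ln\ell=L+O(1)$ and $s=1-3/L$, we obtain

$$\left|\int\psi\,\nu\right|\le\sqrt M\left(x\sqrt{L/2\pi}+C\right)\|\nabla\psi\|_2 .$$

Equation (5) now yields $H/M\le ux^2L+C\sqrt L$. By Eq. (20),

$$g\le(ux^2-2x)L+C\sqrt L=-2\phi L+C\sqrt L ,$$

which completes the proof of Eq. (19).

A bounded attraction of finite range between the spheres changes $g$ only by $O(1)$. Equation (19) therefore also holds in a poor solvent.

## V I. Results, Discussion and Conclusions

We first apply Eq. (10) to the phase diagram of Gaussian chains. Let $v=1/\rho$ and $g=(f-\Phi)/\rho$. Replacing $e(L)$ by $\tilde e=e(\max\{L,L_0\})$ changes only the constant in Eq. (10), so

$$g=-\left(1+\frac1N\right)\ln v+\tilde e+O(\varepsilon).$$

Since $e'(L)=u/s$, the slope of $\tilde e$ with respect to $\ln v$ lies between $0$ and $\eta=\min(\frac18,C\varepsilon)$.

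Suppose that $\rho_1<\rho_2$ coexist. Put $y=\ln(\rho_2/\rho_1)$ and evaluate $\varepsilon$ at $\rho_2$, where it is largest. Between the two states $f$ lies on or above its chord. Since $\Phi$ is convex, so does $f-\Phi$. Hence $g$ at $(v_1+v_2)/2$ is at least the mean of its values at $v_1$ and $v_2$, which gives

$$\ln\cosh(y/2)\le\eta y/2+C\varepsilon .$$

The left side is at least $y^2/16$ for $y\le4$, and it always exceeds $y/2-\ln2$. We conclude that

$$\boxed{\ \ln(\rho_2/\rho_1)\le C\left(\sqrt\varepsilon+\varepsilon\right).\ }\tag{21}$$

For $\Phi=0$, a state of pressure $P$ satisfies $g(v')+Pv'\ge g(v)+Pv$ for all $v'$. Choosing $v'=ve^{\pm t}$ with $t=\min(1,\sqrt\varepsilon)$ gives the equation of state

$$\left|\frac P\rho-1-\frac1N\right|\le C\left(\sqrt\varepsilon+\varepsilon\right).\tag{22}$$

Equation (21) has three consequences.

First, at every temperature the ratio of coexisting concentrations has a bound independent of $N$. The dilute branch cannot run to zero while the dense branch stays finite.

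Second, for $u\le\frac12$ and for all $N$ and all concentrations,

$$\ln(\rho_2/\rho_1)\le C\,[u\ln(1/u)]^{1/3}.$$

For any $\delta>0$, coexistence with $\rho_2/\rho_1\ge1+\delta$ is therefore confined below a temperature that does not depend on $N$. This is a rigorous counterpart of the plateau in the critical temperature found in Refs. 7–10.

Third, at fixed temperature $\varepsilon\to0$ when $N\to\infty$ and $\rho_2\to0$, at any relative rate. For long chains, coexistence of finite relative width thus stays above an $N$-independent concentration. This is the counterpart of the finite limiting critical density.

Equation (10) also supplies the dilute law that the RPA misses. For $N\ge\rho^{-1/2}$, at any temperature,

$$g_{\rm el}=\frac92\left(\frac u6\ln\frac1\rho\right)^{2/3}+o(1),\qquad\rho\to0 .$$

For infinite chains the standard RPA gives $g_{\rm el}\propto\rho^{-1/4}$. This is far too large and causes the spurious instability. The cut-off of Ref. 7 gives $g_{\rm el}\to0$, and so omits the leading term. By Eq. (22), that term does not affect the leading osmotic pressure, which explains why the cut-off restores a sensible dilute limit.

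For hard-sphere chains, $P/\rho=\partial g/\partial\ln\rho$. Equation (19) thus states that the osmotic coefficient, averaged over $\ln\rho$ up to a fixed small concentration, tends to Manning's value $\phi$. Bending, bundling and collapse driven by ion correlations cannot change this limit, although they may dominate at practical concentrations.

Equation (19) also implies an $N$-independent solubility, even in a poor solvent. Onsager's bound gives $g\ge2\min(0,\ln\rho)-C$ for all $N$. Fix $\rho_0>0$, so that $g\ge-C_1$ for $\rho\ge\rho_0$, with $C_1>0$. By Eq. (19) we can choose $\rho'<\rho_0$ such that $g(\rho')\le-C_1-1$ for all $N\ge\rho'^{-1/2}$. If $\rho_1<\rho'$ coexists with some $\rho_2\ge\rho_0$, the chord inequality at $\rho'$ requires

$$\rho_1\left(C+2|\ln\rho_1|\right)\ge\rho' .$$

Hence $\rho_1$ is bounded away from zero as $N\to\infty$, in contrast to neutral polymers in Flory–Huggins theory.

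These results have limits. The constants are large and we have not optimized them, so approximate theories [7–10] remain the source of numerical phase diagrams. We have not proved that a transition exists. Nor do we exclude transitions whose relative width vanishes in the limits above, such as an ordering of the polyions. Our statements therefore bound the coexistence region of finite width, and not the critical point itself.

In summary, long chains do not demix at high temperature or at vanishing concentration, except possibly across a gap of vanishing relative width. For the Gaussian model this follows from the Hamiltonian alone, and Eqs. (10) and (19) give exact limits against which approximate theories can be tested.

## References

1. P. Debye and E. Hückel, Phys. Z. **24**, 185 (1923).
2. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
3. M. E. Fisher and Y. Levin, Phys. Rev. Lett. **71**, 3826 (1993).
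4. V. Yu. Borue and I. Ya. Erukhimovich, Macromolecules **21**, 3240 (1988).
5. K. A. Mahdi and M. Olvera de la Cruz, Macromolecules **33**, 7649 (2000).
6. G. Orkoulas, S. K. Kumar and A. Z. Panagiotopoulos, Phys. Rev. Lett. **90**, 048303 (2003).
7. A. V. Ermoshkin and M. Olvera de la Cruz, arXiv:cond-mat/0211493.
8. J. W. Jiang, L. Blum, O. Bernard and J. M. Prausnitz, Mol. Phys. **99**, 1121 (2001); M. Muthukumar, Macromolecules **35**, 9142 (2002); Yu. A. Budkov *et al.*, arXiv:1501.01235.
9. K. Shen and Z.-G. Wang, arXiv:1701.00214.
10. Y.-H. Lin, J. P. Brady, H. S. Chan and K. Ghosh, arXiv:1908.09726.
11. P. G. de Gennes, P. Pincus, R. M. Velasco and F. Brochard, J. Physique **37**, 1461 (1976); R. R. Netz and H. Orland, Eur. Phys. J. B **8**, 81 (1999).
12. S. Li and C. Mueller, arXiv:2604.08389.
13. G. S. Manning, J. Chem. Phys. **51**, 924 (1969); F. Oosawa, *Polyelectrolytes* (Dekker, New York, 1971).
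14. R. M. Fuoss, A. Katchalsky and S. Lifson, Proc. Natl. Acad. Sci. USA **37**, 579 (1951). For a critical review see Y. Levin, arXiv:cond-mat/0207086, Sec. 6.1.
15. N. V. Brilliantov, D. V. Kuznetsov and R. Klein, Phys. Rev. Lett. **81**, 1433 (1998).
16. H. Hotelling, Am. J. Math. **61**, 440 (1939); D. Q. Naiman, Ann. Stat. **14**, 896 (1986).
17. C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986); C. Hainzl and R. Seiringer, Lett. Math. Phys. **61**, 75 (2002).
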